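\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\Kl}{\mathrm{Kl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Signs of Hecke eigenvalues in progressions of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We break the square-root barrier in Linnik's problem for the signs of Hecke eigenvalues. The eigenvalues of a non-CM holomorphic newform take both signs in every reduced class modulo $q$ at integers of size $O(q^{7/4+\epsilon})$. For prime $q$, an estimate for a trilinear form in Kloosterman sums lowers the exponent to $31/18$.
\end{abstract}

\maketitle

\section{Introduction}

How far along an arithmetic progression must one go to meet an integer with a given multiplicative property? The model result is Linnik's theorem, which places a prime of size $q^{O(1)}$ in each reduced class modulo $q$. The Generalized Riemann Hypothesis gives the exponent $2+\epsilon$, and the same exponent is the limit for many related questions: square-root cancellation in sums of length $x$ twisted by Dirichlet characters controls an individual class only when $q<x^{1/2}$. This is known as the square-root barrier. Ford and Radziwi\l\l{} \cite{forrad} studied the version of Linnik's problem which asks for a prescribed sign of the Liouville function. Matom\"aki and Ter\"av\"ainen \cite{matter} then reached the barrier unconditionally. They proved that a multiplicative function $\mathbb{N}\to\mathbb{R}\setminus\{0\}$ takes both signs in each reduced class at integers of size $q^{2+o(1)}$, unless its sign strongly pretends to be a real character modulo $q$.

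Can the barrier be crossed for Hecke eigenvalues? Throughout the paper, $f$ is a fixed holomorphic newform of even weight $k\ge 2$, level $N$ and trivial nebentypus, without complex multiplication, and $\lambda_f(n)\in\mathbb{R}$ are its normalized Hecke eigenvalues. For $(a,q)=1$, let $n_f(a,q)$ be the least $x$ such that $\lambda_f(n)$ takes a positive and a negative value on the integers $n\le x$ with $n\equiv a \bmod q$. The classical way to detect both signs is to compare the sums of $\lambda_f(n)$ and $\lambda_f(n)^2$ over the progression. The first sum cancels for $q\le x^{2/3-\epsilon}$ (see \cite{smi} and Lemma \ref{level} below). The second is much harder. Kowalski, Lin and Michel \cite{klm} evaluated it for $N=1$ and prime $q\le x^{21/52-\epsilon}$, which in that case gives
\begin{equation}
n_f(a,q)\ll q^{52/21+\epsilon}.
\end{equation}
Under the Riemann Hypothesis for the twists of $L(s,f\times f)$, the comparison gives
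\begin{equation}
n_f(a,q)\ll q^{2+\epsilon},
\end{equation}
the same exponent as in \cite{matter}. We obtain an exponent smaller than $2$, unconditionally and for every modulus. Put
\begin{equation}
\theta(q)=\begin{cases} 18/31 & \text{if $q$ is prime,}\\ 4/7 & \text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{main} Let $\epsilon>0$ and let $x$ be sufficiently large in terms of $f$ and $\epsilon$. Suppose that $q\le x^{\theta(q)-\epsilon}$ and $(a,q)=1$. Then for each choice of sign,
\begin{equation}
\#\{n\le x:\ n\equiv a \bmod q,\ \pm\lambda_f(n)>0\}\gg_{f,\epsilon} \frac{x}{q}.
\end{equation}
In particular,
\begin{equation}
n_f(a,q)\ll_{f,\epsilon} \begin{cases} q^{31/18+\epsilon} & \text{for prime $q$,}\\ q^{7/4+\epsilon} & \text{for all $q$.}\end{cases}
\end{equation}
\end{theorem}
\noindent Forms with complex multiplication have to be excluded, since their eigenvalues vanish on entire reduced classes. Presumably the true exponent is $1+\epsilon$, which remains far out of reach.

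We deduce Theorem \ref{main} from a result on almost primes. Let $P^-(n)$ denote the least prime factor of $n$.

\begin{theorem}\label{rough} Let $\epsilon>0$. There exists $\delta=\delta(f,\epsilon)\in(0,1)$ such that under the hypotheses of Theorem \ref{main}, for each choice of sign,
\begin{equation}
\#\{n\le x:\ n\equiv a \bmod q,\ P^-(n)\ge x^{\delta},\ \pm\lambda_f(n)\ge\delta\}\gg_{f,\epsilon} \frac{x}{\varphi(q)\log x}.
\end{equation}
\end{theorem}
\noindent By the upper bound sieve, this is the correct order of magnitude. Another consequence is the expected lower bound
\begin{equation}
\label{rs} \sum_{\substack{n\le x\\ n\equiv a \bmod q}}\lambda_f(n)^2\gg_{f,\epsilon} \frac{x}{q}
\end{equation}
for large $x$ and all primes $q\le x^{18/31-\epsilon}$, well beyond the range of the asymptotic formula in \cite{klm}.

The step from $4/7$ to $18/31$ comes from the following estimate. For a prime $q$, write $\Kl(n)=q^{-1/2}S(n,1;q)$ for the normalized Kloosterman sum. We write $m\sim M$ for $M\le m<2M$, and $\overline{m}$ for the multiplicative inverse of $m$.

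\begin{lemma}\label{trilinear} Let $q$ be an odd prime and $(b,q)=1$. Let $M_1,M_2\ge 1$ and $H$ satisfy $2M_1\le H<q$ and $2M_2\le q$. For any complex numbers $\alpha(h,m_1)$ and $\beta(m_2)$ of absolute value at most $1$,
\begin{multline}
\label{tri} \sum_{0<|h|\le H}\ \sum_{m_1\sim M_1}\ \sum_{m_2\sim M_2}\alpha(h,m_1)\beta(m_2)\Kl(bh\overline{m_1m_2})\\
\ll q^{o(1)}HM_1M_2\bigg(\frac{1}{M_2^{1/2}}+\frac{q^{1/4}}{(HM_2)^{1/2}}+\frac{q^{1/8}}{(HM_1)^{1/4}}\bigg).
\end{multline}
\end{lemma}

Several ideas in the proofs are borrowed. To avoid a thin set of primes by working with integers that have no large prime factor is the usual approach to $\mathfrak{B}$-free numbers in short intervals. Kowalski, Robert and Wu \cite{krw} describe it, along with its application to the non-vanishing of $\lambda_f(n)$, and the proof of Lemma \ref{trilinear} is a finite field counterpart of the van der Corput arguments used in that subject. Balog and Pomerance \cite{balpom} used Kloosterman sums to find smooth numbers in progressions; see also \cite{har, msy}. The part of Lemma \ref{smooth} below that concerns general $q$ is a sifted variant of their argument. The comparison of signed and unsigned sums of $\lambda_f(n)$ against a non-negative sieve weight is due to Matom\"aki and Radziwi\l\l{} \cite{matrad}.

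Our argument depends on the Sato--Tate law, so it does not apply to Maass forms.

\subsection{Sketch} We describe the argument informally, ignoring factors of $x^\epsilon$.

Voronoi summation gives
\begin{equation}
\sum_{\substack{n\approx x\\ n\equiv a \bmod q}}\lambda_f(n)\ll q^{1/2},
\end{equation}
which is much smaller than the number $x/q$ of terms. So both signs occur if $|\lambda_f(n)|$ is not too small for many $n$ in the progression. By the Sato--Tate law, $|\lambda_f(p)|$ is small for only a small proportion of the primes. We can count and discard the multiples of such a prime in the progression, but only if $p<x/q$. Once $q>x^{1/2}$, most integers have a prime factor larger than this. The task is therefore to find many terms of the progression which do not.

We look for them in the form $n=\ell_1\ell_2m$, with $\ell_1,\ell_2\approx x/q$ and $m\approx M=q^2/x$. After Poisson summation in $\ell_1$ and $\ell_2$, the number of such triples is roughly
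\begin{equation}
\label{sketch} \frac{x}{q}+\frac{q^{1/2}}{M^2}\sum_{m\approx M}\ \sum_{0<|h_1|,|h_2|\le M}\Kl(ah_1h_2\overline{m}).
\end{equation}
Weil's bound makes the first term dominate when $x>q^{7/4}$.

For $x=q^{31/18}$ we have $M=q^{5/18}$, and we must save a further factor $q^{1/18}$ in (\ref{sketch}). We are free to take $m=m_1m_2$ with $m_1\approx q^{1/6}$ and $m_2\approx q^{1/9}$. We apply the Cauchy--Schwarz inequality with $m_2$ inside, and then Poisson summation in $h=h_1h_2\approx q^{5/9}$. The dual variable $j\approx q^{4/9}$ is too short to be completed with any gain. However, the transform inverts the role of $h$, so that $j$ and $m_1$ now occur only through their product:
\begin{equation}
t=jm_1\approx q^{11/18}.
\end{equation}
This variable is longer than $q^{1/2}$. A second application of Cauchy--Schwarz, followed by completion in $t$, gives the required saving.

\section{Background}

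From now on $0<\epsilon\le 1/100$ is fixed and $x$ is large. Implied constants may depend on $f$, on $\epsilon$ and on fixed test functions. We write $\tau$ for the divisor function, $e(y)=e^{2\pi i y}$, and $\widehat{W}(\xi)=\int W(y)e(-y\xi)\,dy$. A star restricts a sum to reduced residue classes. We abbreviate
\begin{equation}
X=\frac{x}{\varphi(q)\log x}.
\end{equation}

\subsection{Kloosterman sums} We use Weil's bound \cite[Corollary 11.12]{iwakow} and the bound for Ramanujan sums:
\begin{equation}
\label{weil} |S(m,n;c)|\le \tau(c)(m,n,c)^{1/2}c^{1/2}, \qquad |S(m,0;c)|\le (m,c).
\end{equation}
In particular $\Kl(n)$, which is real, is at most $2$ in absolute value. The next lemma is an instance of the standard method for sums of products of trace functions; see \cite{fkm}.

\begin{lemma}\label{complete} Let $q$ be an odd prime and let $A,B,P,P'\in\mathbb{F}_q$ with $PP'\neq0$. Unless $A=B=0$ and $P=P'$, we have, with an absolute implied constant,
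\begin{equation}
\label{comp} \sums_{s \bmod q}e\Big(\frac{As+B\overline{s}}{q}\Big)\Kl(Ps^2)\Kl(P's^2)\ll q^{1/2}.
\end{equation}
\end{lemma}
\proof
By \cite[Theorems 4.1.1 and 11.1]{kat}, $-\Kl$ is the trace function of a lisse sheaf of rank $2$ on $\mathbb{G}_m$ which is pure of weight $0$, tame at $0$, of Swan conductor $1$ at $\infty$, and has geometric monodromy group $SL_2$. Let $\mathcal{K}_P$ be its pullback by $s\mapsto Ps^2$. As $SL_2$ is connected, $\mathcal{K}_P$ has the same geometric monodromy group. It is thus geometrically irreducible and self-dual, with trivial determinant. Let $\mathcal{L}$ be the Artin--Schreier sheaf attached to $As+B/s$.

The summand in (\ref{comp}) is the trace function of $\mathcal{K}_P\otimes\mathcal{K}_{P'}\otimes\mathcal{L}$, whose rank and Swan conductors are bounded. By the trace formula, the Euler--Poincar\'e formula and Deligne's theorem \cite{del2}, the bound (\ref{comp}) holds unless $\mathcal{K}_P\otimes\mathcal{L}$ is geometrically isomorphic to $\mathcal{K}_{P'}$. In that event, taking determinants shows that $\mathcal{L}^{\otimes 2}$ is geometrically trivial, so $A=B=0$.

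Suppose then that $A=B=0$ and $P\ne P'$. With $\chi$ the Legendre symbol, the sum is $\sum_{y\ne0}(1+\chi(y))\Kl(Py)\Kl(P'y)$. Opening the Kloosterman sums and evaluating two Gauss sums, we find that it equals
\begin{equation}
-1-\frac1q+\chi(-1)\sum_{w \bmod q}\chi\big(w(w+1)(Pw+P')\big).
\end{equation}
The cubic has distinct roots, so Hasse's bound finishes the proof.
\endproof

\subsection{Hecke eigenvalues} The function $\lambda_f$ is multiplicative and satisfies Deligne's bound \cite{del1}
\begin{equation}
\label{deligne} |\lambda_f(n)|\le\tau(n).
\end{equation}
Since $f$ does not have complex multiplication, a theorem of Serre \cite[Th\'eor\`eme 15]{ser} gives
\begin{equation}
\label{serre} \sum_{\lambda_f(p)=0}\frac1p<\infty.
\end{equation}
The Sato--Tate law \cite{bght} states that the $\lambda_f(p)$ are equidistributed in $[-2,2]$ for the measure $\frac{1}{2\pi}\sqrt{4-y^2}\,dy$. By partial summation, for fixed $\eta,\rho\in(0,1)$ and large $x$,
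\begin{equation}
\label{satotate} \sum_{\substack{x^\eta\le p\le x\\ |\lambda_f(p)|<\rho}}\frac1p\le \rho\log(1/\eta).
\end{equation}

The following estimate is classical in level one (compare \cite{smi}). We include a proof because the modulus may share arbitrary factors with $N$.

\begin{lemma}\label{level} Let $V$ be a fixed smooth function with compact support in $(0,\infty)$. For all integers $r\ge1$ and $b$,
\begin{equation}
\label{lev} \sum_{n\equiv b \bmod r}\lambda_f(n)V\Big(\frac nx\Big)\ll \tau(r)^2(b,r)^{1/2}r^{1/2}.
\end{equation}
\end{lemma}
\proof
The left hand side equals
\begin{equation}
\label{additive} \frac1r\sum_{c|r}\ \sums_{h \bmod c}e\Big(\frac{-bh}{c}\Big)\sum_{n\ge1}\lambda_f(n)e\Big(\frac{nh}{c}\Big)V\Big(\frac nx\Big).
\end{equation}
For $\gamma=\left(\begin{smallmatrix}h&*\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb{Z})$, write
\begin{equation}
(f|_k\gamma)(z)=\sum_{n\ge1}\lambda_\gamma(n)\Big(\frac nN\Big)^{\frac{k-1}{2}}e\Big(\frac{nz}{N}\Big).
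\end{equation}
These coefficients depend only on $c$ and $d$ modulo $N$, and Parseval's identity gives $\sum_{n\le Y}|\lambda_\gamma(n)|\ll Y$. We need nothing else about them. Taking Mellin transforms in the relation $f(\frac{h+iy}{c})=i^ky^{-k}(f|_k\gamma)(\frac{-d+i/y}{c})$ yields the Voronoi formula
\begin{equation}
\label{voronoi} \sum_{n\ge1}\lambda_f(n)e\Big(\frac{nh}{c}\Big)V\Big(\frac nx\Big)=\frac xc\sum_{n\ge1}\lambda_\gamma(n)e\Big(\frac{-nd}{cN}\Big)\mathcal{V}\Big(\frac{nx}{Nc^2}\Big),
\end{equation}
where
\begin{equation}
\mathcal{V}(y)=2\pi i^k\int_0^\infty V(u)J_{k-1}(4\pi\sqrt{uy})\,du\ll(1+y)^{-2}.
\end{equation}
The sum of the absolute values of the terms on the right of (\ref{voronoi}), including the factor $x/c$, is $O(c)$.

Let $d$ run over the classes modulo $cN$ which are coprime to $c$. Then $h=\overline{d}$ covers each reduced class modulo $c$ exactly $N$ times. On fixing $d\equiv d_0 \bmod N$ the coefficients $\lambda_\gamma(n)$ are fixed, and detecting this congruence with additive characters gives
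\begin{equation}
\sum_{\substack{d \bmod cN,\ (d,c)=1\\ d\equiv d_0 \bmod N}}e\Big(\frac{-b\overline d}{c}-\frac{nd}{cN}\Big)=\sum_{\substack{j \bmod N\\ jc\equiv n \bmod N}}e\Big(\frac{-jd_0}{N}\Big)S\Big(-b,\frac{jc-n}{N};c\Big).
\end{equation}
By (\ref{weil}), the expression (\ref{additive}) is therefore $\ll r^{-1}\sum_{c|r}\tau(c)(b,c)^{1/2}c^{3/2}$, which implies (\ref{lev}).
\endproof

\subsection{Sieve estimates} Let $g$ be multiplicative with $0\le g(n)\le\tau(n)^3$. Shiu's theorem \cite{shi} states that for $(a,q)=1$, $y\ge 2$ and $q\le y^{1-\epsilon}$,
\begin{equation}
\label{shiu} \sum_{\substack{n\le y\\ n\equiv a \bmod q}}g(n)\ll\frac{y}{\varphi(q)\log y}\exp\Big(\sum_{p\le y}\frac{g(p)}{p}\Big),
\end{equation}
uniformly in $g$.

We also use the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{iwakow}, in dimension $2$. There is an absolute constant $s_0\ge1$ with the following property. For $z\ge2$ and $q\ge1$ there are real numbers $|\xi_d|\le1$, supported on squarefree $d\le z^{s_0}$ coprime to $q$, such that
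\begin{equation}
\label{minorant} \sum_{d|n}\xi_d\le \mathbf{1}_{P^-(n)\ge z}\qquad\text{for } n>1,\ (n,q)=1,
\end{equation}
and
\begin{equation}
\label{fund} \sum_d\xi_d\prod_{p|d}\Big(\frac2p-\frac1{p^2}\Big)\ge\frac12\prod_{\substack{p<z\\p\nmid q}}\Big(1-\frac1p\Big)^2.
\end{equation}

\section{Reduction of Theorem \ref{main}}

In this section we derive Theorem \ref{main} and (\ref{rs}) from Theorem \ref{rough}. Let $\delta=\delta(f,\epsilon/2)$ and $y=x^{\delta\epsilon/4}$. Suppose that $s\le y$, $(s,q)=1$ and $\lambda_f(s)\neq0$. Then
\begin{equation}
q\le (x/s)^{\theta(q)-\epsilon/2}\qquad\text{and}\qquad (x/s)^\delta>y.
\end{equation}
Apply Theorem \ref{rough} with $x/s$ in place of $x$ and $a\overline{s}$ in place of $a$, choosing the sign according to that of $\lambda_f(s)$. We obtain $\gg X/s$ integers $n=sn'\le x$ with
\begin{equation}
n\equiv a \bmod q,\qquad P^-(n')>y,\qquad \pm\lambda_f(n)\ge\delta|\lambda_f(s)|.
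\end{equation}
Different values of $s$ give different integers $n$, because $s$ is the $y$-smooth part of $n$.

Every integer up to $y$ is the product of a squarefree $s$ as above, a squarefull number, and some distinct primes $p$ with $p|q$ or $\lambda_f(p)=0$. Hence (\ref{serre}) gives
\begin{equation}
\log y\ll\frac{q}{\varphi(q)}\sum_{\substack{s\le y,\ (s,q)=1\\ \lambda_f(s)\ne0}}\frac1s.
\end{equation}
The number of integers $n$ constructed is thus $\gg X\frac{\varphi(q)}{q}\log y\gg x/q$, which is Theorem \ref{main}.

For prime $q$, the Rankin--Selberg asymptotic and (\ref{deligne}) give
\begin{equation}
\log y\ll\sum_{s\le y}\frac{\lambda_f(s)^2}{s}\ll\sum_{\substack{s\le y\\ (s,q)=1}}\frac{\lambda_f(s)^2}{s}.
\end{equation}
Summing $\lambda_f(n)^2$ over the same integers $n$ now gives (\ref{rs}).

\section{Proof of Theorem \ref{rough}}

Let $\eta=\eta(\epsilon)\le1/100$ be the constant in Lemma \ref{smooth} below, and let $z=x^\eta$. Fix a smooth function $0\le V\le1$ supported on $[\frac1{64},1]$ and equal to $1$ on $[\frac1{32},\frac12]$. Fix also a smooth function $0\le\psi\le1$ supported on $[-1,1]$ with $\psi(0)=1$, and define the Selberg weight
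\begin{equation}
w(n)=\bigg(\sum_{d|n}\mu(d)\psi\Big(\frac{\log d}{\log z}\Big)\bigg)^2.
\end{equation}
Then $0\le w(n)\le\tau(n)^2$, and $w(n)=1$ if $P^-(n)\ge z$.

Expanding the square produces at most $z^2$ conditions $[d_1,d_2]\,|\,n$. Such a condition is compatible with $n\equiv a \bmod q$ only if $(d_1d_2,q)=1$. It then confines $n$ to a class $b$ modulo $r=q[d_1,d_2]$ with $(b,r)=[d_1,d_2]\le z^2$. Since $q\le x^{3/5}$, Lemma \ref{level} gives
\begin{equation}
\label{signed} \sum_{n\equiv a \bmod q}\lambda_f(n)w(n)V\Big(\frac nx\Big)\ll x^{o(1)}z^4q^{1/2}=o(X).
\end{equation}
We will show that, in contrast,
\begin{equation}
\label{unsigned} \sum_{n\equiv a \bmod q}|\lambda_f(n)|w(n)V\Big(\frac nx\Big)\gg X.
\end{equation}
Granting this for the moment, we add and subtract (\ref{signed}) to get, for each sign,
\begin{equation}
\label{onesign} \sum_{\substack{n\equiv a \bmod q\\ \pm\lambda_f(n)>0}}|\lambda_f(n)|w(n)V\Big(\frac nx\Big)\gg X.
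\end{equation}

To pass from (\ref{onesign}) to a count, we show that $w$ is concentrated on almost primes, using a Fourier expansion as in \cite{pol}. Write $e^u\psi(u)=\int\Psi(t)e^{-itu}\,dt$, where $\Psi$ is a Schwartz function. Then
\begin{equation}
w(n)=\bigg|\int\Psi(t)\prod_{p|n}\big(1-p^{-\frac{1+it}{\log z}}\big)\,dt\bigg|^2\ll\int|\Psi(t)|\prod_{p|n}\sigma_t(p)^2\,dt,
\end{equation}
where $\sigma_t(p)=\min\{2,(1+|t|)\log p/\log z\}$. Let $g_t(n)=\tau(n)\prod_{p|n}2\sigma_t(p)$, which is multiplicative and at most $\tau(n)^3$. Since $\sigma_t^2\le2\sigma_t$, for $n>1$ we have
\begin{equation}
\label{wbound} \tau(n)w(n)\ll\frac{\log P^-(n)}{\log z}\int(1+|t|)|\Psi(t)|\,g_t(n)\,dt.
\end{equation}
Splitting the primes at $z^{1/(1+|t|)}$ and using Mertens' estimates, we find that
\begin{equation}
\sum_{p\le x}\frac{g_t(p)}{p}\le8\log(1+|t|)+O(1).
\end{equation}
So (\ref{shiu}) and (\ref{wbound}) give, uniformly for $0<\delta\le1$,
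\begin{equation}
\label{conc} \sum_{\substack{1<n\le x,\ n\equiv a \bmod q\\ P^-(n)\le x^\delta}}\tau(n)w(n)\ll\delta X.
\end{equation}
By (\ref{deligne}) and (\ref{conc}), the terms of (\ref{onesign}) with $P^-(n)<x^\delta$ contribute $O(\delta X)$. So do the terms with $|\lambda_f(n)|<\delta$, by the case $\delta=1$ of (\ref{conc}). Fix $\delta$ small enough that the remaining terms still contribute $\gg X$. Each of them is at most $\tau(n)^3\le8^{1/\delta}$, so there are $\gg X$ of them. This is the assertion of Theorem \ref{rough}.

It remains to establish (\ref{unsigned}). Let $\mathcal{N}$ be the set of integers $n\in[x/32,x/2]$ with $n\equiv a \bmod q$ whose prime factors all lie in the range
\begin{equation}
\label{range} z\le p\le x^{1-\epsilon}/q.
\end{equation}
For a prime $p\nmid q$ in this range, $y=x/p$ satisfies $y\ge x^\epsilon$ and $q\le y^{1-\epsilon}$. Applying (\ref{shiu}) to the indicator function of the integers with no prime factor below $z$, we see that $p$ divides $O(X/p)$ elements of $\mathcal{N}$. By (\ref{satotate}), for fixed $\rho\in(0,1)$ the number of $n\in\mathcal{N}$ having a prime factor with $|\lambda_f(p)|<\rho$ is $O(\rho X)$, with a constant independent of $\rho$. The number of $n\in\mathcal{N}$ which are not squarefree is at most
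\begin{equation}
\sum_{z\le p\le x^{1-\epsilon}/q}\Big(\frac{x}{qp^2}+1\Big)=o(X).
\end{equation}
Every other $n\in\mathcal{N}$ has $|\lambda_f(n)|\ge\rho^{1/\eta}$ and $w(n)V(n/x)=1$. On taking $\rho$ small, (\ref{unsigned}) becomes a consequence of the next lemma, in which $f$ no longer appears.

\begin{lemma}\label{smooth} There exists $\eta=\eta(\epsilon)\in(0,1/100]$ such that for large $x$, $q\le x^{\theta(q)-\epsilon}$ and $(a,q)=1$, the set $\mathcal{N}$ defined with $z=x^\eta$ satisfies
\begin{equation}
|\mathcal{N}|\gg X.
\end{equation}
\end{lemma}

\section{Proofs of Lemmas \ref{trilinear} and \ref{smooth}}

The first two subsections prove Lemma \ref{trilinear}, and the last two prove Lemma \ref{smooth}.

\subsection{Merging two variables} Let $\mathcal{T}$ denote the left hand side of (\ref{tri}). Fix a Schwartz function $U\ge0$ such that $U\ge1$ on $[-1,1]$ and $\widehat U$ is supported on $[-\frac12,\frac12]$. By the Cauchy--Schwarz inequality and Poisson summation,
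\begin{align}
\nonumber |\mathcal{T}|^2&\ll HM_1\sum_{m_1\sim M_1}\sum_{h\in\mathbb{Z}}U\Big(\frac hH\Big)\bigg|\sum_{m\sim M_2}\beta(m)\Kl(bh\overline{m_1m})\bigg|^2\\
\label{cs1} &=\frac{H^2M_1}{q}\sum_{m_1\sim M_1}\ \sum_{|j|\le \frac{q}{2H}}\widehat U\Big(\frac{jH}{q}\Big)\sum_{m,m'\sim M_2}\beta(m)\overline{\beta(m')}\,C(b\overline{m_1m},b\overline{m_1m'};j),
\end{align}
where, for $u$ and $u'$ coprime to $q$,
\begin{equation}
C(u,u';j)=\sum_{h \bmod q}\Kl(uh)\Kl(u'h)e\Big(\frac{jh}{q}\Big)=\sums_{\substack{y,y' \bmod q\\ y+y'\equiv-j}}e\Big(\frac{u\overline{y}+u'\overline{y'}}{q}\Big).
\end{equation}
Clearly $C(u,u';0)=q\mathbf{1}_{u\equiv u'}-1$. For $q\nmid j$, the solutions of $y+y'\equiv-j$ in units are $y\equiv-j\overline{(1+w)}$, $y'\equiv wy$, with $w\not\equiv0,-1$. Then $\overline{y}\equiv-\overline{j}(1+w)$ and $\overline{y'}\equiv-\overline{j}(1+\overline{w})$. Adding and removing the term $w\equiv-1$, we get
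\begin{equation}
\label{eval} C(u,u';j)=q^{1/2}e\Big(\frac{-(u+u')\overline{j}}{q}\Big)\Kl(uu'\overline{j}^{\,2})-1.
\end{equation}

When (\ref{eval}) is inserted into (\ref{cs1}), its first term depends on $j$ and $m_1$ only through $t=jm_1$, and
\begin{equation}
0<|t|\le T:=\frac{qM_1}{H}\le\frac q2.
\end{equation}
Write $v=b\overline{m}$ and $v'=b\overline{m'}$, and define
\begin{equation}
\mathcal{B}(t)=\sum_{m,m'\sim M_2}\beta(m)\overline{\beta(m')}\,e\Big(\frac{-(v+v')\overline{t}}{q}\Big)\Kl(vv'\overline{t}^{\,2}).
\end{equation}
The map $m\mapsto v$ is injective because $2M_2\le q$. Estimating the term $j=0$ and the constants $-1$ trivially, we arrive at
\begin{equation}
\label{merged} |\mathcal{T}|^2\ll HM_1\bigg(HM_1M_2+M_1M_2^2+\frac{H}{q^{1/2}}\sum_{0<|t|\le T}\tau(|t|)|\mathcal{B}(t)|\bigg).
\end{equation}

\subsection{Completion} Expanding $\sum_{0<|t|\le T}|\mathcal{B}(t)|^2$ gives $O(M_2^4)$ sums
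\begin{equation}
\label{incomplete} \sum_{0<|t|\le T}e\Big(\frac{(v_3+v_4-v_1-v_2)\overline{t}}{q}\Big)\Kl(v_1v_2\overline{t}^{\,2})\Kl(v_3v_4\overline{t}^{\,2}).
\end{equation}
If $v_1+v_2\equiv v_3+v_4$ and $v_1v_2\equiv v_3v_4$, then $\{v_1,v_2\}=\{v_3,v_4\}$. This happens for $O(M_2^2)$ quadruples, and for these we bound (\ref{incomplete}) by $O(T)$. For any other quadruple we complete the sum, at the cost of a factor $\log q$, and substitute $s=\overline t$. Lemma \ref{complete} applies to each of the resulting complete sums. Therefore
\begin{equation}
\sum_{0<|t|\le T}|\mathcal{B}(t)|^2\ll TM_2^2+M_2^4q^{1/2}\log q,
\end{equation}
and by the Cauchy--Schwarz inequality,
\begin{equation}
\frac{H}{q^{1/2}}\sum_{0<|t|\le T}\tau(|t|)|\mathcal{B}(t)|\ll q^{o(1)}\big(q^{1/2}M_1M_2+q^{1/4}(HM_1)^{1/2}M_2^2\big).
\end{equation}
As $M_1\le H$, the last term absorbs the term $M_1M_2^2$ in (\ref{merged}). We conclude that
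\begin{equation}
|\mathcal{T}|^2\ll q^{o(1)}(HM_1M_2)^2\bigg(\frac1{M_2}+\frac{q^{1/2}}{HM_2}+\frac{q^{1/4}}{(HM_1)^{1/2}}\bigg),
\end{equation}
which proves Lemma \ref{trilinear}.

\subsection{Sieving} Under the hypotheses of Lemma \ref{smooth}, at least one of the following cases holds. We attach exponents to each of them:
\begin{align}
\label{case1} &q\le x^{4/7-\epsilon}, && (\kappa,\mu_1,\mu_2)=(\tfrac37,\tfrac1{14},\tfrac1{14});\\
\label{case2} &q\text{ prime},\quad x^{1/2}\le q\le x^{18/31-\epsilon}, && (\kappa,\mu_1,\mu_2)=(\tfrac{13}{31},\tfrac3{31},\tfrac2{31}).
\end{align}
In both cases $2\kappa+\mu_1+\mu_2=1$ and $x^\kappa\le x^{1-\epsilon}/q$. Let $\nu$ be a sufficiently small absolute multiple of $\epsilon$, and put $\eta=\nu/s_0$. In the notation $x^{O(\nu)}$ the implied constant is absolute.

Let $L_1,L_2,M_2$ be powers of $2$ with
\begin{equation}
x^{\kappa-\nu}\le L_1,L_2\le \tfrac12x^\kappa,\qquad x^{\mu_2}\le M_2\le x^{\mu_2+\nu},
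\end{equation}
and set $M_1=x/(32L_1L_2M_2)=x^{\mu_1+O(\nu)}$. Fix a non-zero smooth function $0\le W\le1$ supported on $[1,2]$. From now on $m_1\sim M_1$ and $m_2\sim M_2$ run over primes not dividing $q$. Consider
\begin{equation}
\mathcal{S}=\sum_{m_1,m_2}\ \sum_{\substack{\ell_1\ell_2m_1m_2\equiv a \bmod q\\ P^-(\ell_1\ell_2)\ge z}}W\Big(\frac{\ell_1}{L_1}\Big)W\Big(\frac{\ell_2}{L_2}\Big).
\end{equation}
For each quadruple contributing to $\mathcal{S}$, the product $\ell_1\ell_2m_1m_2$ lies in $[x/32,x/2]$ and has all its prime factors in $[z,x^\kappa]$. By (\ref{range}), it belongs to $\mathcal{N}$. There are $\gg(\log x)^3$ choices of $(L_1,L_2,M_2)$, and no quadruple contributes for two of them. An element of $\mathcal{N}$ has at most $4^{1/\eta}$ factorizations into four factors. So Lemma \ref{smooth} will follow once we show that
\begin{equation}
\label{goal} \mathcal{S}\gg\frac{x}{\varphi(q)(\log x)^4}.
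\end{equation}

For $d_1,d_2\le x^\nu$ coprime to $q$, let $\mathcal{S}(d_1,d_2)$ be the sum $\mathcal{S}$ with the condition $P^-(\ell_1\ell_2)\ge z$ replaced by $d_1|\ell_1$ and $d_2|\ell_2$. In the next subsection we prove that
\begin{equation}
\label{typeone} \mathcal{S}(d_1,d_2)=\frac{Y}{d_1d_2}+O\Big(\frac{x^{1-\epsilon/2}}{q}\Big),
\end{equation}
where
\begin{equation}
Y=\widehat W(0)^2L_1L_2\frac{\varphi(q)}{q^2}\sum_{m_1,m_2}1\gg\frac{x\varphi(q)}{q^2(\log x)^2}.
\end{equation}
For squarefree $d$ we have the identities
\begin{align}
\mathbf{1}_{d|\ell_1\ell_2}&=\sum_{[d_1,d_2]=d}\mu(d)\mu(d_1)\mu(d_2)\mathbf{1}_{d_1|\ell_1}\mathbf{1}_{d_2|\ell_2},\\
\prod_{p|d}\Big(\frac2p-\frac1{p^2}\Big)&=\sum_{[d_1,d_2]=d}\frac{\mu(d)\mu(d_1)\mu(d_2)}{d_1d_2},
\end{align}
as one checks for prime $d$. Since $z^{s_0}=x^\nu$, we deduce from (\ref{minorant}), (\ref{fund}) and (\ref{typeone}) that
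\begin{equation}
\mathcal{S}\ge\frac Y2\prod_{\substack{p<z\\p\nmid q}}\Big(1-\frac1p\Big)^2+O\Big(\frac{x^{1-\epsilon/2+2\nu}}{q}\Big).
\end{equation}
At most $1/\eta$ primes $p\ge z$ divide $q$, so the product is $\gg q^2(\varphi(q)\log x)^{-2}$. This gives (\ref{goal}).

\subsection{The remainder term} We now prove (\ref{typeone}). Put $L_i'=L_i/d_i$ and $b=a\overline{d_1d_2}$. Poisson summation modulo $q$ in $\ell_1/d_1$ and $\ell_2/d_2$ gives
\begin{equation}
\label{poisson} \mathcal{S}(d_1,d_2)=\frac{L_1'L_2'}{q^2}\sum_{m_1,m_2}\ \sum_{h_1,h_2\in\mathbb{Z}}\widehat W\Big(\frac{h_1L_1'}{q}\Big)\widehat W\Big(\frac{h_2L_2'}{q}\Big)S(h_1,bh_2\overline{m_1m_2};q).
\end{equation}
The term $h_1=h_2=0$ equals $Y/(d_1d_2)$. For any $L>0$ we have
\begin{equation}
\label{hsum} \sum_{h\ne0}(h,q)\Big|\widehat W\Big(\frac{hL}{q}\Big)\Big|\ll\frac{\tau(q)q}{L}.
\end{equation}
By (\ref{weil}) and (\ref{hsum}), the terms in which exactly one of $h_1,h_2$ vanishes contribute
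\begin{equation}
\ll\frac{\tau(q)M_1M_2(L_1+L_2)}{q}\ll\frac{x^{1-\kappa+O(\nu)}}{q},
\end{equation}
which is acceptable. Let $\mathcal{R}$ be the contribution of $h_1h_2\ne0$ to (\ref{poisson}).

In the case (\ref{case1}), the bounds (\ref{weil}) and (\ref{hsum}) give
\begin{equation}
\label{first} q\mathcal{R}\ll x^{o(1)}M_1M_2\,q^{3/2}\ll x^{1-3\epsilon/2+O(\nu)}.
\end{equation}

In the case (\ref{case2}), the rapid decay of $\widehat W$ lets us restrict to $|h_i|\le x^\nu q/L_i'<q$, with an error $O(x^{-10})$. The Kloosterman sum in (\ref{poisson}) then equals $q^{1/2}\Kl(bh\overline{m_1m_2})$, where $h=h_1h_2$. Writing $u=x^{1/31}$, we have
\begin{equation}
0<|h|\le H:=\frac{x^{2\nu}q^2}{L_1'L_2'}=x^{O(\nu)}q^2u^{-26},\qquad M_1=x^{O(\nu)}u^3,\qquad M_2=x^{O(\nu)}u^2.
\end{equation}
Each $h$ arises from $x^{o(1)}$ pairs $(h_1,h_2)$. As $u^{31/2}\le q\le u^{18}$, the conditions $2M_1\le H<q$ and $2M_2\le q$ are satisfied. Lemma \ref{trilinear} now yields
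\begin{align}
\nonumber q\mathcal{R}&\ll x^{O(\nu)}q^{3/2}M_1M_2\bigg(\frac{1}{M_2^{1/2}}+\frac{q^{1/4}}{(HM_2)^{1/2}}+\frac{q^{1/8}}{(HM_1)^{1/4}}\bigg)\\
\label{second} &\ll x^{O(\nu)}\big(q^{3/2}u^4+q^{3/4}u^{17}+q^{9/8}u^{43/4}\big)\ll x^{1-3\epsilon/4+O(\nu)},
\end{align}
where the last step uses $q\le u^{18}x^{-\epsilon}$. For $\nu/\epsilon$ small enough, both (\ref{first}) and (\ref{second}) are $O(x^{1-\epsilon/2})$. This proves (\ref{typeone}), and with it Lemma \ref{smooth}.

\end{document}
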